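# Multiplier weak-type inequalities for singular integrals: optimal upper bounds and the necessity of $A_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$ and let $T$ be a Calderón–Zygmund operator. Bu, Yang and Yuan proved that $w^{1/p}Tw^{-1/p}:L^p\to L^{p,\infty}$ has norm $\lesssim[w]_{A_p}^{1/p}[w]_{A_\infty}^{\max\{1/p,1/p'\}}$. We replace $[w]_{A_p}$ by the smaller weak characteristic $[w]_{A_p^*}$, at the cost of a logarithm of their ratio, and show that the logarithm is sharp. This follows from a two-weight estimate that needs no $A_\infty$ hypothesis and is optimal for every prescribed distribution envelope of the weights. We also prove the converse: for the Hilbert transform, and for the system of Riesz transforms, the inequality holds only if $w\in A_p$. This settles, for $p>1$, the Hilbert transform case of a 1977 problem of Muckenhoupt and Wheeden. The converse holds for matrix weights too, with the sharp lower bound $[w]_{A_p}^{1/(pp')}$.

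## 1. Introduction

Throughout, $1<p<\infty$, $p'=p/(p-1)$ and $\alpha=\max\{1/p,1/p'\}$. We write $\langle f\rangle_Q$ for the average over a cube $Q\subset\mathbb R^n$, $f^*$ for the decreasing rearrangement, and $\|f\|_{p,\infty}=\sup_\lambda\lambda|\{|f|>\lambda\}|^{1/p}$. Implicit constants depend only on $n$, $p$ and, for matrix weights, the size of the matrices.

The letters $M$, $H$, $R_j$ denote the maximal operator, the Hilbert transform and the Riesz transforms. The letter $T$ denotes a Calderón–Zygmund operator whose modulus of continuity satisfies the Dini condition. Its constant $C_T$ is the sum of its $L^2$ norm, its kernel size constant and the Dini norm of the modulus.

For measurable $w$ with $0<w<\infty$ a.e., let $N_T(w)$ be the best constant in
$$\|w^{1/p}Tf\|_{p,\infty}\le N_T(w)\|f\|_{L^p(w)} \tag{1}$$
for bounded, compactly supported $f$. With $\sigma=w^{1-p'}$, put
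$$[w]_{A_p}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1},\qquad [w]_{A_p^*}=\sup_Q\frac{\|w1_Q\|_{1,\infty}}{|Q|}\langle\sigma\rangle_Q^{p-1}.$$
Let $[w]_{A_\infty}$ be the best constant in $\int_QM(w1_Q)\le Cw(Q)$. We have $[w]_{A_p^*}\le[w]_{A_p}$, and the ratio can be arbitrarily large.

### Previous results

Muckenhoupt and Wheeden [MW] introduced (1) and proved it for $H$ and $w\in A_p$; see [CMP] for general $T$. After work of Cruz-Uribe and Sweeting [CS] and of Lerner, Li, Ombrosi and Rivera-Ríos [LLOR], the best bound is that of Bu, Yang and Yuan [BYY, Theorem 1.1]:
$$N_T(w)\lesssim C_T[w]_{A_p}^{1/p}[w]_{A_\infty}^{\alpha}. \tag{2}$$
It gives the power $[w]_{A_p}^{\max\{1,2/p\}}$, which is sharp by [LLOR]. The strong-type estimate of Hytönen and Lacey [HL] gives the alternative weight dependence
$$[w]_{A_p}^{1/p}\big([w]_{A_\infty}^{1/p'}+[\sigma]_{A_\infty}^{1/p}\big). \tag{3}$$

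The problem of characterizing the weights in (1) also goes back to [MW]. There it is shown that $|x|^{-1}$, which is not locally integrable on $\mathbb R$, is admissible for $M$ when $p\ge1$ and for $H$ when $p=1$. Sweeting [Sw] proved that for $M$ and $p>1$ the exact class is $A_p^*$. For $H$, necessary conditions were given in [MW] (see the survey [C]), but to my knowledge no characterization was known.

### New results

**Theorem 1.** *Let $w\in A_p$ and $L=[w]_{A_\infty}\log\big(e[w]_{A_p}/[w]_{A_p^*}\big)$. Then*
$$N_T(w)\lesssim C_T[w]_{A_p^*}^{1/p}\Big(L^{1/p'}+\min\{L,[\sigma]_{A_\infty}\}^{1/p}\Big). \tag{4}$$
*Consequently,*
$$N_T(w)\lesssim C_T[w]_{A_p^*}^{1/p}\big([w]_{A_\infty}\log(e[w]_{A_\infty})\big)^{\alpha}. \tag{5}$$
*These bounds are sharp, including the logarithm. For every $p$ and every small $\varepsilon>0$ there is $w\in A_p(\mathbb R)$ with $[w]_{A_\infty}\lesssim\varepsilon^{-1}$ and $N_H(w)\gtrsim[w]_{A_p^*}^{1/p}(\varepsilon^{-1}\log\varepsilon^{-1})^\alpha$.*

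If $x=[w]_{A_p}/[w]_{A_p^*}$, then (4) improves both (2) and (3) by at least the factor $x^{-1/p}\log^\alpha(ex)$. For example, take $w=\max\{1,|y|^{-n(1-\varepsilon)}\}$. Then (2) gives $\varepsilon^{-\max\{1,2/p\}}$ and (3) gives $\varepsilon^{-1}$, while (4) gives $\varepsilon^{-1/p'}$. The last is the true order for the Riesz transforms (Section 6.1).

For the converse, put $N(w)=\max_{1\le j\le n}N_{R_j}(w)$. When $n=1$ this is $N_H(w)$.

**Theorem 2.** *Let $w$ be measurable with $0<w<\infty$ a.e. Then $N(w)<\infty$ if and only if $w\in A_p$. More precisely,*
$$[w]_{A_p^*}\lesssim N(w)^p,\qquad [w]_{A_p}\lesssim N(w)^{p'}[w]_{A_p^*}, \tag{6}$$
*and hence*
$$N(w)\gtrsim[w]_{A_p}^{1/(pp')}. \tag{7}$$
*The exponent $1/(pp')$ is best possible for all $n$ and $p$. The characterization and (7) also hold for matrix weights.*

The matrix definitions are recalled in Section 5.3. By the example $|x|^{-1}$, Theorem 2 has no analogue for $M$ or for $p=1$.

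Theorem 1 comes from a two-weight result. Let $w\ge0$ be measurable and finite, and let $\sigma\ge0$ be locally integrable and unrelated to $w$. Let $N_T(w,\sigma)$ be the best constant in
$$\|w^{1/p}T(f\sigma)\|_{p,\infty}\le N_T(w,\sigma)\|f\|_{L^p(\sigma)}$$
for compactly supported $f\in L^p(\sigma)$. When $\sigma=w^{1-p'}$ this equals $N_T(w)$, by truncation and the weak $(1,1)$ bound for $T$. Define the *distribution envelope*
$$D(t)=D_{w,\sigma}(t)=\sup_Q\frac{|\{x\in Q:\ w(x)\langle\sigma\rangle_Q^{p-1}>t\}|}{|Q|},$$
and put
$$\mathcal E_q(D)=\Big(\int_0^\infty(tD(t))^{q/p}\,\frac{dt}t\Big)^{1/q},\qquad \mathcal E_\infty(D)=\sup_{t>0}\,(tD(t))^{1/p}.$$
For one weight, $\mathcal E_\infty(D)^p=[w]_{A_p^*}$.

**Theorem 3.** *For every such pair $(w,\sigma)$,*
$$N_T(w,\sigma)\lesssim C_T\Big(\mathcal E_{p'}(D)+\min\big\{\mathcal E_p(D),\ \mathcal E_\infty(D)[\sigma]_{A_\infty}^{1/p}\big\}\Big). \tag{8}$$
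*In particular, $N_T(w,\sigma)\lesssim C_T\,\mathcal E_{\min\{p,p'\}}(D)$. This is optimal for every envelope: for each nonincreasing $\Delta:(0,\infty)\to[0,1]$,*
$$\sup\{N_H(w,\sigma):\ D_{w,\sigma}\le\Delta\}\approx\mathcal E_{\min\{p,p'\}}(\Delta). \tag{9}$$

For instance, the condition $D(t)\le t^{-1}\log^{-a}(e+t)$ guarantees the two-weight inequality exactly when $a>\max\{1,p-1\}$.

## 2. A testing theorem

Let $\mathcal S$ be a finite family of cubes from one dyadic grid, and put
$$Sg=\sum_{Q\in\mathcal S}\langle g\rangle_Q1_Q,\qquad S_Fg=\sum_{Q\in\mathcal S,\ Q\subset F}\langle g\rangle_Q1_Q.$$
The next proof combines level sets with principal cubes, as in Sawyer's strong-type theorem [Sa] and its dyadic version [LSU]. Here the dual condition has to be tested on only one level of $w$ at a time.

**Proposition 4.** *Suppose that*

1. *$\|w^{1/p}S_F\sigma\|_{p,\infty}\le\mathcal T\sigma(F)^{1/p}$ for all $F\in\mathcal S$;*
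2. *$t^{1/p}\|S1_E\|_{L^{p'}(\sigma)}\le\mathcal T^*|E|^{1/p'}$ for all $t>0$ and all $E\subset\{w>t\}$ of finite measure.*

*Then $\|w^{1/p}S(f\sigma)\|_{p,\infty}\lesssim(\mathcal T+\mathcal T^*)\|f\|_{L^p(\sigma)}$.*

*Proof.* Let $f\ge0$. Discard the cubes with $\int_Qf\sigma=0$; the hypotheses persist. Put $f_Q=\sigma(Q)^{-1}\int_Qf\sigma$.

Let $\mathcal F$ consist of the maximal cubes of $\mathcal S$ and, recursively for $F\in\mathcal F$, the maximal $Q\in\mathcal S$ with $Q\subset F$ and $f_Q>2f_F$. These subcubes of $F$ have total $\sigma$-measure at most $\sigma(F)/2$. The dyadic maximal theorem for $\sigma$ therefore gives
$$\sum_{F\in\mathcal F}f_F^p\,\sigma(F)\lesssim\|f\|_{L^p(\sigma)}^p. \tag{10}$$
Let $\pi Q$ be the smallest cube of $\mathcal F$ containing $Q$, so that $f_Q\le2f_{\pi Q}$. Then
$$S(f\sigma)=\sum_{F\in\mathcal F}g_F,\qquad g_F:=\sum_{\pi Q=F}\langle f\sigma\rangle_Q1_Q\le2f_FS_F\sigma.$$
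On $F$, the function $\sum_{F'\supsetneq F}g_{F'}$ has the constant value $\Phi_F=\sum_{Q\in\mathcal S,\,Q\supsetneq F}\langle f\sigma\rangle_Q$. For $k\in\mathbb Z$ put
$$\mathcal F_k=\{F\in\mathcal F:\ 2^k<\Phi_F\le2^{k+1}\},\qquad h_k=\sup_{F\in\mathcal F_k}f_F1_F.$$
The families $\mathcal F_k$ are disjoint, and $\sum_{F\in\mathcal F_k}g_F\le2S(h_k\sigma)$.

By homogeneity it suffices to estimate the measure of $\Omega=\{w^{1/p}S(f\sigma)>4\}$. Let $B=\bigcup_F\{w^{1/p}g_F>1/2\}$. Hypothesis 1 gives
$$|B|\le(4\mathcal T)^p\sum_{F\in\mathcal F}f_F^p\sigma(F).$$
Split $\Omega\setminus B$ into the sets $E_k=\{x\in\Omega\setminus B:\ 2^{-k}<w(x)^{1/p}\le2^{1-k}\}$.

Fix $x\in E_k$. Let $F_1\supsetneq\dots\supsetneq F_m$ be the cubes of $\mathcal F$ containing $x$, and let $s_i=\sum_{l\le i}g_{F_l}(x)$. Then $\Phi_{F_i}=s_{i-1}$, $s_m>2^{k+1}$, and every increment $s_i-s_{i-1}$ is at most $2^{k-1}$.

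Let $a$ and $b$ be the first indices with $s_a>2^k$ and $s_b>2^{k+1}$. Then $s_a\le2^k+2^{k-1}$, and $F_i\in\mathcal F_k$ for $a<i\le b$. Hence
$$2S(h_k\sigma)(x)\ge s_b-s_a>2^{k-1}.$$
Integrate over $E_k$ and use hypothesis 2 with $t=2^{-kp}$:
$$2^{k-2}|E_k|\le\int h_k\,S(1_{E_k})\,\sigma\le2^k\mathcal T^*|E_k|^{1/p'}\|h_k\|_{L^p(\sigma)}.$$
Thus $|E_k|\le(4\mathcal T^*)^p\sum_{F\in\mathcal F_k}f_F^p\sigma(F)$. Sum over $k$ and apply (10). ∎

## 3. Proof of Theorem 3

### 3.1. The upper bound

A dyadic family is *sparse* if its cubes $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$. We use the sparse domination theorem [La, Le]: for compactly supported $g\in L^1$,
$$|Tg|\lesssim C_T\sum_jS_j|g|\quad\text{a.e.},$$
where the $S_j$ are the operators of at most $C_n$ sparse families. By monotone convergence and Proposition 4, it suffices to estimate $\mathcal T$ and $\mathcal T^*$ for a finite sparse family $\mathcal S$.

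We use a decomposition into layers, as in [DLR]. Given $0\le g\in L^1$, let
$$\mathcal S_i=\{Q\in\mathcal S:\ 2^i<\langle g\rangle_Q\le2^{i+1}\},\qquad i\in\mathbb Z.$$
Generation $0$ of $\mathcal S_i$ consists of its maximal cubes, generation $1$ of the maximal remaining cubes, and so on. Let $B_{i,l}$ be the disjoint union of the cubes of generation $l$.

Put $\Sigma_l=\sum_{j\ge l}|B_{i,j}|$. Sparseness gives $\Sigma_l\le2|B_{i,l}|=2(\Sigma_l-\Sigma_{l+1})$, so $\Sigma_{l+1}\le\Sigma_l/2$. Together with the definition of $\mathcal S_i$, this yields
$$|B_{i,l}|\le2^{1-l}|B_{i,0}|,\qquad 2^i|B_{i,0}|\le\|g\|_1. \tag{11}$$
Summing a geometric series in $i$, we also have
$$Sg\le4\sum_{l\ge0}m_l,\qquad m_l:=\sup_i2^i1_{B_{i,l}}. \tag{12}$$

**The constant $\mathcal T^*$.** Take $g=1_E$ with $E\subset\{w>t\}$. Put $\tau_i=\sup\{\tau>0:D(\tau)>2^i\}$, where $\sup\emptyset=0$. If $Q\in\mathcal S_i$ and $\sigma(Q)>0$, then
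$$D\big(t\langle\sigma\rangle_Q^{p-1}\big)\ge|E\cap Q|/|Q|>2^i.$$
Hence $\langle\sigma\rangle_Q\le(\tau_i/t)^{p'-1}$ for all $Q\in\mathcal S_i$. By (11),
$$\int m_l^{p'}\sigma\le\sum_i2^{ip'}\sigma(B_{i,l})\le2^{1-l}t^{1-p'}|E|\sum_i(2^i\tau_i)^{p'-1}.$$
Moreover,
$$\sum_i(2^i\tau_i)^{p'-1}=(p'-1)\int_0^\infty\tau^{p'-1}\sum_{i:\,2^i<D(\tau)}2^{i(p'-1)}\,\frac{d\tau}\tau\lesssim\mathcal E_{p'}(D)^{p'}.$$
Summing the norms in (12) gives $\mathcal T^*\lesssim\mathcal E_{p'}(D)$.

**The constant $\mathcal T$.** Apply the decomposition to $g=\sigma1_F$ and the cubes of $\mathcal S$ contained in $F$. Fix $\lambda>0$ and put $t_i=\lambda^p2^{-i}$. If $x\in Q\in\mathcal S_i$ and $2^iw(x)^{1/p}>\lambda$, then $w(x)\langle\sigma\rangle_Q^{p-1}>t_i$. Therefore
$$\lambda^p|\{w^{1/p}m_l>\lambda\}|\le\lambda^p\sum_iD(t_i)|B_{i,l}|\le2^{1-l}\sum_it_iD(t_i)\cdot2^i|B_{i,0}|.$$
We bound the last sum in two ways.

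- Since $2^i|B_{i,0}|\le\sigma(F)$ and $\sum_it_iD(t_i)\le2\int_0^\infty D$, it is at most $2\mathcal E_p(D)^p\sigma(F)$.
- Since $t_iD(t_i)\le\mathcal E_\infty(D)^p$ and $\sum_i2^i1_{B_{i,0}}\le2\cdot1_FM(\sigma1_F)$, it is at most $2\mathcal E_\infty(D)^p[\sigma]_{A_\infty}\sigma(F)$.

The space $L^{p,\infty}$ is normable, so we may sum over $l$ in (12). This gives $\mathcal T\lesssim\min\{\mathcal E_p(D),\mathcal E_\infty(D)[\sigma]_{A_\infty}^{1/p}\}$ and proves (8).

Since $D$ is nonincreasing, $\mathcal E_q(D)$ is comparable to the $\ell^q(\mathbb Z)$ norm of $(2^jD(2^j))^{1/p}$. Hence $\mathcal E_p+\mathcal E_{p'}\lesssim\mathcal E_{\min\{p,p'\}}$. This gives the second assertion and the upper bound in (9).

### 3.2. The lower bound in (9)

By monotone convergence we may assume that $\Delta$ vanishes for large $t$. We construct two pairs. In each, one weight is $1_{(-1,0)}$ and the other vanishes on $(-\infty,0)$. So only intervals $I=(a,b)$ with $a<0<b$ contribute to $D$, and for these
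$$\frac{|I\cap(-1,0)|}{|I|}\le\frac1{1+b}. \tag{13}$$

**First pair.** For $y>0$ let $u(y)=\sup\{t:\Delta(t)\ge(1+y)^{-1}\}$. This function is bounded and nondecreasing. Take $w=1_{(-1,0)}$ and $\sigma=u^{p'-1}1_{(0,\infty)}$. If $\langle\sigma\rangle_I^{p-1}>t$, then $u(b)>t$, so $\Delta(t)\ge(1+b)^{-1}$. By (13), $D\le\Delta$.

For $f\ge0$ we have $\pi|H(f\sigma)|\ge\int_0^\infty f\sigma\,(1+y)^{-1}dy$ on $(-1,0)$. Also $u(y)\ge t$ whenever $1+y\ge1/\Delta(t)$. Duality and Fubini's theorem give
$$(\pi N_H(w,\sigma))^{p'}\ge\int_0^\infty\frac{u(y)^{p'-1}}{(1+y)^{p'}}\,dy\ge\int_0^\infty(t\Delta(t))^{p'-1}\frac{dt}t=\mathcal E_{p'}(\Delta)^{p'}.$$

**Second pair.** Let $G=\bigcup_{k\ge1}[k-\Delta(k+1),k]$. Take $\sigma=1_{(-1,0)}$ and $w(x)=(1+x)^p1_G(x)$. By (13), $w(x)\langle\sigma\rangle_I^{p-1}\le(1+x)1_G(x)$ on $I$. The set where this exceeds $t$ lies in $\bigcup_{k\ge1}[k-\Delta(t),k]$, which has density at most $\Delta(t)$ in $(0,b)$. So $D\le\Delta$.

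Since $\pi w^{1/p}H\sigma\ge1$ on $G$, we get $(\pi N_H(w,\sigma))^p\ge|G|\ge\int_2^\infty\Delta$. Now apply the construction to $\Delta(\delta\,\cdot)$ and multiply $w$ by $\delta$. The resulting pair has $D\le\Delta$ and $(\pi N_H)^p\ge\int_{2\delta}^\infty\Delta$. Letting $\delta\to0$ shows that the supremum in (9) is at least $\mathcal E_p(\Delta)/\pi$. ∎

## 4. The upper bounds in Theorem 1

Direct integration shows that, for $r>1$ and $q<\infty$,
$$D(t)\le\min\{1,(B/t)^r\}\ \text{ for all }t\quad\Longrightarrow\quad\mathcal E_q(D)^q\le\tfrac pq\,B^{q/p}\,r'. \tag{14}$$

Write $A=[w]_{A_p}$ and $A_*=[w]_{A_p^*}$. The sharp reverse Hölder inequality [HPR, Theorem 2.3] states that $\langle w^{1+\delta}\rangle_Q\le2\langle w\rangle_Q^{1+\delta}$ for $\delta=(2^{n+1}[w]_{A_\infty}-1)^{-1}$. By Hölder's inequality,
$$w(E)\le2\Big(\frac{|E|}{|Q|}\Big)^\kappa w(Q)\quad\text{for }E\subset Q,\qquad\kappa=\frac1{2^{n+1}[w]_{A_\infty}}. \tag{15}$$

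Let $E=\{x\in Q:w(x)\langle\sigma\rangle_Q^{p-1}>t\}$ and $d=|E|/|Q|$. Then $td\le A_*$ by definition, and $td\le2Ad^\kappa$ by (15). With $\theta=1/\log(eA/A_*)\in(0,1]$, we obtain
$$td\le A_*^{1-\theta}(2Ad^\kappa)^\theta\le eA_*d^{\kappa\theta}.$$
So (14) applies with $B=eA_*$ and $r'=1/(\kappa\theta)=2^{n+1}L$. It gives $\mathcal E_q(D)\lesssim A_*^{1/p}L^{1/q}$ for $q\in\{p,p'\}$. Now (4) follows from (8).

For (5), choose $\eta$ with $\eta^\kappa=1/4$. By (15),
$$w(Q)=\int_0^{\eta|Q|}(w1_Q)^*+\int_{\eta|Q|}^{|Q|}(w1_Q)^*\le\tfrac12w(Q)+\|w1_Q\|_{1,\infty}\log\frac1\eta.$$
Hence every $w\in A_\infty$ satisfies
$$[w]_{A_p}\lesssim[w]_{A_\infty}[w]_{A_p^*}, \tag{16}$$
and (5) follows from (4). Sharpness is proved in Section 6.2.

## 5. The necessity of $A_p$

Testing (1) at a single scale gives only $A_p^*$. To reach $A_p$ we use the fact that the Riesz transform of an indicator function is large at every scale. We shall repeatedly use
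$$\int_E|g|\le p'|E|^{1/p'}\|g\|_{p,\infty}. \tag{17}$$

### 5.1. From weak $L^1$ to $L^1$

Write $R=(R_1,\dots,R_n)$.

**Lemma 5.** *There is $c_0=c_0(n)>0$ such that, for every bounded set $E$ of positive measure and every $s\ge|E|$,*
$$\big|\{|R1_E|>c_0|E|/s\}\big|\ge3s.$$

*Proof.* Let $h=(1_E+|R1_E|^2)^{1/2}$ and $q=n/(n+1)$. Let $\mathbf F(x,y)=P_y*(1_E,R1_E)(x)$ be the Poisson extension. It satisfies the generalized Cauchy–Riemann equations, and $q\ge(n-1)/n$. By the theorem of Stein and Weiss [SW], $|\mathbf F|^q$ is subharmonic.

For $\delta>0$, $\mathbf F$ is continuous and vanishes at infinity on $\{y\ge\delta\}$. The maximum principle gives $|\mathbf F(\cdot,y+\delta)|^q\le P_y*|\mathbf F(\cdot,\delta)|^q$. As $\delta\to0$, $|\mathbf F(\cdot,\delta)|^q\to h^q$ in $L^{2/q}$. Thus $(P_y*1_E)^q\le P_y*(h^q)$. Taking the supremum over $y$,
$$(M1_E)^q\lesssim M(h^q).$$

We now use the classical equivalence $(Mg)^*(s)\approx\frac1s\int_0^sg^*$ [BS, Chapter 3, Theorem 3.8]. We also use the weak $(1,1)$ bound $h^*(\tau)\lesssim|E|/\tau$. For $s\ge|E|$ and $0<\theta<1$ they give
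$$\Big(\frac{|E|}s\Big)^q\le\frac Cs\int_0^sh^*(\tau)^q\,d\tau\le C'\theta^{1-q}\Big(\frac{|E|}s\Big)^q+C\,h^*(\theta s)^q.$$
Fix $\theta$ with $C'\theta^{1-q}\le1/2$. It follows that $h^*(\tau)\ge c|E|/\tau$ for all $\tau\ge|E|$. Taking $\tau=4s$ gives $|\{h>c|E|/(8s)\}|\ge4s$. Finally, $h=|R1_E|$ off $E$, and $|E|\le s$. ∎

**Lemma 6.** *There is $\gamma=\gamma(n)>1$ such that, if $0<w<\infty$ a.e. and $N=N(w)<\infty$, then every cube $Q$ satisfies*
$$\int_Qw\lesssim(1+N^{p'})\,\|w1_{\gamma Q}\|_{1,\infty}.$$

*Proof.* Let $E$ be a bounded subset of $\{w\ge t\}$. For bounded, compactly supported $f$, (17) gives
$$\Big|\int f\,R_j1_E\Big|=\Big|\int_ER_jf\Big|\le p't^{-1/p}N|E|^{1/p'}\|f\|_{L^p(w)}.$$
By the converse of Hölder's inequality,
$$\int|R1_E|^{p'}w^{1-p'}\lesssim N^{p'}t^{1-p'}|E|. \tag{18}$$

Let $\beta=\beta(n)>0$ be a constant to be chosen. For $k\ge0$ put
$$s_k=2^{-k}|Q|,\qquad U_k=\{x:\operatorname{dist}(x,Q)\le\beta s_k^{1/n}\},\qquad t_k=(w1_{U_k})^*(s_k),\qquad a_k=s_kt_k.$$
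Since $s_k<|U_k|<\infty$, we have $0<t_k<\infty$ and
$$|U_k\cap\{w>t_k\}|\le s_k\le|U_k\cap\{w\ge t_k\}|.$$

Fix $k\ge1$ and choose $E\subset U_k\cap\{w\ge t_k\}$ with $|E|=s_k$. For $0\le j<k$ let
$$\Omega_j=\{|R1_E|>c_0s_k/s_j\}.$$
Lemma 5 gives $|\Omega_j|\ge3s_j$. Since $|R1_E(x)|\lesssim|E|\operatorname{dist}(x,E)^{-n}$, points of $\Omega_j$ lie within distance $C_1s_j^{1/n}$ of $E$, where $C_1=C_1(n)$. Their distance to $Q$ is therefore at most $(C_1+2^{-1/n}\beta)s_j^{1/n}$. Choose $\beta=C_1/(1-2^{-1/n})$. Then $\Omega_j\subset U_j$, and so
$$|\Omega_j\cap\{w\le t_j\}|\ge2s_j.$$

Since $\sum_{i>j}s_i=s_j$, we can choose successively, for $j=k-1,\dots,0$, pairwise disjoint subsets of $\Omega_j\cap\{w\le t_j\}$ of measure $s_j$. Restricting the integral in (18) to these sets gives
$$\sum_{j<k}\Big(\frac{s_k}{s_j}\Big)^{p'}t_j^{1-p'}s_j\lesssim N^{p'}t_k^{1-p'}s_k.$$
Divide by $s_k^{p'}$. For an integer $K\ge1$ with $K\approx1+N^{p'}$, we obtain
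$$\Sigma_k:=\sum_{j<k}a_j^{1-p'}\le Ka_k^{1-p'}\qquad(k\ge1). \tag{19}$$

Let $\gamma=1+2\beta$ and $Y=\|w1_{\gamma Q}\|_{1,\infty}$, which we may assume finite. Then $a_j\le Y$ for all $j$, so $\Sigma_K\ge KY^{1-p'}$. By (19), $\Sigma_{k+1}\ge(1+1/K)\Sigma_k$. A second use of (19) gives
$$a_k\le Y(1+1/K)^{-(p-1)(k-K)}\qquad(k\ge K).$$
Therefore
$$\int_Qw=\int_0^{|Q|}(w1_Q)^*\le\sum_{k\ge1}a_k\lesssim KY.\qquad∎$$

### 5.2. Averages, and the scalar case

We prove the next lemma directly for matrices. Let $W$ be a measurable $m\times m$ matrix function that is positive definite a.e., and put $V=W^{1/p}$. Let $N(W)$ be the best constant in
$$\|VR_jf\|_{p,\infty}\le N(W)\|Vf\|_p,\qquad1\le j\le n,$$
for bounded, compactly supported $f:\mathbb R^n\to\mathbb C^m$.

**Lemma 7.** *If $f$ is bounded and supported in a cube $Q$, then $\|1_QV\langle f\rangle_Q\|_{p,\infty}\lesssim N(W)\|Vf\|_p$.*

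*Proof.* We use a Fourier expansion to invert the kernel, following Janson [J]. By dilation, assume that $Q$ has side length $1$. Let $\eta\in C_c^\infty$ equal $1$ on $\{|z|\le\sqrt n\}$, and put $\phi_j(z)=z_j|z|^{n-1}\eta(z)$. Then
$$\phi_j(z)=\sum_{k\ge0}2^{-kn}\psi_j(2^kz),\qquad\psi_j(z)=z_j|z|^{n-1}(\eta(z)-\eta(2z))\in C_c^\infty.$$
Hence $\phi_j(z)=\int g_j(\xi)e^{i\xi\cdot z}d\xi$ with $g_j\in L^1$.

The kernel of $R_j$ is $K_j(z)=c_nz_j|z|^{-n-1}$, so $\sum_jK_j\phi_j=c_n$ for $0<|z|\le\sqrt n$. Put $e=\langle f\rangle_Q$, and assume $e\ne0$. For bounded $u$ supported in $Q$,
$$c_n\int(e,u(x))\,dx=\sum_j\int g_j(\xi)\int\big(e^{i\xi\cdot x}R_j(e^{-i\xi\cdot}f)(x),u(x)\big)\,dx\,d\xi.$$
To justify this, apply Fubini's theorem to the truncated kernels and pass to the limit. The truncated operators are uniformly bounded on $L^2$ and converge strongly.

Take $u=1_EV^2e/|Ve|$, where $E\subset Q$ and $V$ is bounded on $E$. Then $(e,u)=|Ve|1_E$, and $|(z,u)|\le|Vz|1_E$ for all $z\in\mathbb C^m$. By (17),
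$$\int_E|Ve|\lesssim N(W)|E|^{1/p'}\|Vf\|_p.$$
By monotone convergence this holds for every $E\subset Q$. Take $E=Q\cap\{|Ve|>\lambda\}$. ∎

Now let $m=1$ and $N=N(w)<\infty$. Lemma 7 and the converse of Hölder's inequality give
$$\|w1_Q\|_{1,\infty}^{1/p}\,\sigma(Q)^{1/p'}\lesssim N|Q|.$$
This is $[w]_{A_p^*}\lesssim N^p$.

If $t$ is a median of $w$ on $Q$, then $\|w1_Q\|_{1,\infty}\ge t|Q|/2$ and $\langle\sigma\rangle_Q\ge t^{1-p'}/2$. So $[w]_{A_p^*}\ge2^{-p}$ and $N\gtrsim1$. Lemma 6, together with $\langle\sigma\rangle_Q\le\gamma^n\langle\sigma\rangle_{\gamma Q}$, now gives $[w]_{A_p}\lesssim N^{p'}[w]_{A_p^*}$.

This proves (6). Since $p+p'=pp'$, it also proves (7). Sufficiency of $A_p$ is classical, and also follows from (4).

### 5.3. Matrix weights

The matrix characteristic is
$$[W]_{\mathcal A_p}=\sup_Q\frac1{|Q|}\int_Q\Big(\frac1{|Q|}\int_Q\|V(x)V^{-1}(y)\|^{p'}dy\Big)^{p/p'}dx.$$
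If it is finite, the $R_j$ satisfy the strong-type inequality [G], so $N(W)<\infty$. Conversely, suppose $N=N(W)<\infty$. We show that $[W]_{\mathcal A_p}\lesssim N^{pp'}$.

For $e\ne0$ put $w_e=|Ve|^p$. Testing on scalar functions times $e$ gives $N(w_e)\le N$. In particular, $N\gtrsim1$ and $w_e$ is locally integrable.

Let $f$ be bounded and supported in $Q$, and take $e=\langle f\rangle_Q=\gamma^n\langle f\rangle_{\gamma Q}$. Apply Lemma 6 to $w_e$, and Lemma 7 on $\gamma Q$:
$$\int_Q|Ve|^p\lesssim N^{p'}\|w_e1_{\gamma Q}\|_{1,\infty}\lesssim N^{pp'}\int_Q|Vf|^p.$$
By John's ellipsoid theorem there is a positive definite matrix $V_Q$ with $|V_Qz|^p\approx\langle|Vz|^p\rangle_Q$ for all $z$. For a unit vector $z$,
$$\big|\langle(Vf,V^{-1}V_Qz)\rangle_Q\big|=|(V_Qe,z)|\lesssim N^{p'}\langle|Vf|^p\rangle_Q^{1/p}.$$
Duality, followed by summation over an orthonormal basis, gives $\langle\|V_QV^{-1}\|^{p'}\rangle_Q^{1/p'}\lesssim N^{p'}$. The choice of $V_Q$ gives $\langle\|VV_Q^{-1}\|^p\rangle_Q\lesssim1$. The claim follows from
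$$\|V(x)V^{-1}(y)\|\le\|V(x)V_Q^{-1}\|\,\|V_QV^{-1}(y)\|.$$
This proves Theorem 2, apart from the sharpness of the exponent.

## 6. Examples

### 6.1. Sharpness of the exponent $1/(pp')$

Let $0<\varepsilon\le1/2$, $w_0=\max\{1,|x|^{-n(1-\varepsilon)}\}$ and $\sigma_0=w_0^{1-p'}$. For a cube $Q$ put $\rho=\sup_Q|x|$. Then
$$|\{x\in Q:|x|<\theta\rho\}|\lesssim\theta^n|Q|\qquad(\theta>0), \tag{20}$$
because for $\theta\le1/2$ either the set is empty or $\operatorname{diam}Q\ge\rho/2$. On $Q$ we have
$$w_0(x)\langle\sigma_0\rangle_Q^{p-1}\le\frac{w_0(x)}{\inf_Qw_0}\le\Big(\frac\rho{|x|}\Big)^{n(1-\varepsilon)}.$$
With (20), this gives $D(t)\le\min\{1,(C/t)^{1/(1-\varepsilon)}\}$. It also shows that $\sigma_0\gtrsim\sup_Q\sigma_0$ on half of $Q$, so $[\sigma_0]_{A_\infty}\lesssim1$. By (8) and (14),
$$[w_0]_{A_p^*}\approx1,\qquad N_T(w_0)\lesssim C_T\,\varepsilon^{-1/p'}.$$

Also $[w_0]_{A_p}\le\int_0^\infty D\lesssim1/\varepsilon$, and the cube $[-1,1]^n$ gives the reverse bound. By (16) and the standard inequality $[w]_{A_\infty}\lesssim[w]_{A_p}$, we have $[w_0]_{A_\infty}\approx1/\varepsilon$. By (6), $N(w_0)\approx\varepsilon^{-1/p'}$. This justifies the comparison after Theorem 1.

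Now let $w=w_0$ on $\{|x|<2\}$ and $w=\varepsilon^{p-1}$ elsewhere. The cube $[-3,3]^n$ shows that $[w]_{A_p}\gtrsim\varepsilon^{-p}$. Split $f=f_1+f_2$ with $f_1=f1_{\{|x|<2\}}$. Since $w\le w_0$,
$$\|w^{1/p}R_jf_1\|_{p,\infty}\lesssim\varepsilon^{-1/p'}\|f_1\|_{L^p(w)}.$$
On $\{|x|<1\}$, Hölder's inequality gives $|R_jf_2|\lesssim\|f_2\|_p$, and there $w\le|x|^{-n}$. On $\{|x|\ge1\}$ we have $w\le1$ and use the $L^p$ bound for $R_j$. Hence
$$\|w^{1/p}R_jf_2\|_{p,\infty}\lesssim\|f_2\|_p=\varepsilon^{-1/p'}\|f_2\|_{L^p(w)}.$$
Thus $N(w)\lesssim\varepsilon^{-1/p'}\lesssim[w]_{A_p}^{1/(pp')}$, while $[w]_{A_p}\to\infty$ as $\varepsilon\to0$. For matrices take $W=w\,\mathrm{Id}$. This completes the proof of Theorem 2. ∎

### 6.2. Sharpness of the logarithm

We work on $\mathbb R$. For small $\varepsilon$ put $X=\varepsilon^{-1/\varepsilon}$ and $K=\log X=\varepsilon^{-1}\log\varepsilon^{-1}$. We need weights with
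$$[w]_{A_\infty}\lesssim1/\varepsilon,\qquad[w]_{A_p^*}<\infty,\qquad N_H(w)\gtrsim[w]_{A_p^*}^{1/p}K^\alpha.$$
By (16), such weights lie in $A_p$.

For an interval $I$ put $a=\inf_I|x|$ and $\rho=\sup_I|x|$. Then $I$ contains $(a,\rho)$ or its reflection. Call $I$ *short* if $a\ge\rho/64$, and *long* otherwise.

Define two even functions, nonincreasing in $|x|$:
$$s(x)=\begin{cases}1,&|x|\le1,\\ \varepsilon|x|^{\varepsilon-1},&|x|>1,\end{cases}\qquad v(x)=\varepsilon\,\frac{\max\{1,|x|/X\}^\varepsilon}{\max\{1,|x|\}}.$$
Since $X^\varepsilon=1/\varepsilon$, we have $v\le s\le v/\varepsilon$. For every interval $I$,
$$\langle s\rangle_I\lesssim\varepsilon^{-1}\inf_Is,\qquad\|v1_I\|_{1,\infty}\lesssim|I|\inf_Iv. \tag{21}$$
The first bound follows from $\langle s\rangle_I\le\frac2\rho\int_0^\rho s\le2s(\rho)/\varepsilon$. The second follows from (20) and the inequality $v(x)\le v(\rho)\rho/|x|$ on $I$.

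We shall use the following observation. Suppose that $Mu\lesssim u/\varepsilon$, that $w\le\lambda u$ on $I$, and that $\lambda u(I)\lesssim w(I)$. Then
$$\int_IM(w1_I)\lesssim\varepsilon^{-1}w(I). \tag{22}$$

**The case $p\ge2$.** Let $Z=\bigcup_{k\ge1}\{4^k\le|x|<2\cdot4^k\}$. Put $w=v$ on $Z$ and $w=s$ off $Z$. Then $v\le w\le v/\varepsilon$, so (21) gives $[w]_{A_p^*}\lesssim1/\varepsilon$.

On a short interval, $\sup w\lesssim\varepsilon^{-1}\inf w$, so (22) is immediate. Let $I$ be long. Whenever $[4^k,2\cdot4^k)$ meets $(a,\rho)$, one of its neighbours $(4^k/2,4^k)$ and $(2\cdot4^k,4^{k+1})$ lies in $(a,\rho)$. That neighbour has comparable $s$-measure, $w=s$ on it, and it is used at most twice. Hence $s(I)\lesssim w(I)$, and (22) follows with $u=s$ and $\lambda=1$. So $[w]_{A_\infty}\lesssim1/\varepsilon$.

Take $f=1_{Z\cap(0,X)}$. Then $\|f\|_{L^p(w)}^p\le\varepsilon K$. On $(-1,1)$ we have $w=1$ and $|Hf|\gtrsim K$. Therefore
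$$N_H(w)\gtrsim\varepsilon^{-1/p}K^{1/p'}\gtrsim[w]_{A_p^*}^{1/p}K^{1/p'}.$$

**The case $p<2$.** For $k\ge1$ let $J_k=(4^k,3\cdot4^k)$, with centre $c_k=2\cdot4^k$. For $\phi\in\{s,v\}$, let $\phi^\sharp\ge1$ be the even function equal to $\phi(x-c_k)/\phi(4^k)$ on $J_k$ and to $1$ on the rest of $[0,\infty)$. Then
$$s^\sharp(J_k)=2\cdot4^k/\varepsilon,\qquad\|v^\sharp1_{J_k}\|_{1,\infty}\lesssim4^k. \tag{23}$$

The bounds (21) also hold for $s^\sharp$ and $v^\sharp$. Indeed, if $I$ meets at most one of the intervals $\pm J_k$, then on $I$ the function $\phi^\sharp$ is the maximum of $1$ and a multiple of a translate of $\phi$, so (21) applies. Otherwise $|I|\gtrsim4^k$ for the largest index $k$ involved, and we sum (23).

Put
$$g(x)=|x|^{(p-1)(1-1/K)},\qquad\mu(x)=\min\{\max\{1,|x|\},X\}^\varepsilon,\qquad w=g\,\mu\,s^\sharp.$$

*The $A_\infty$ characteristic.* The function $g\mu$ is nondecreasing in $|x|$, and it is comparable to $\lambda=g(\rho)\mu(\rho)$ on $I'=I\cap\{|x|\ge\rho/64\}$. So (22) follows with $u=s^\sharp$ once we know that $s^\sharp(I)\lesssim s^\sharp(I')$. There are three cases.

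- If $I$ is short, then $I'=I$.
- If $I$ is long and $\rho<64$, then $s^\sharp=1$ on $I\setminus I'$, and $|I\setminus I'|\le|I'|$.
- If $I$ is long and $\rho\ge64$, then $I'$ contains some $\pm J_k$ with $4^k\approx\rho$. By (23), $s^\sharp(I)\lesssim\rho/\varepsilon\lesssim s^\sharp(I')$.

Thus $[w]_{A_\infty}\lesssim1/\varepsilon$.

*The $A_p^*$ characteristic.* On $J_k$ we have $\mu\approx\mu(4^k)=s(4^k)/v(4^k)$, so
$$\mu(x)s^\sharp(x)\approx\frac{s(x-c_k)}{v(4^k)}\qquad(x\in J_k). \tag{24}$$
Since also $1\le\mu\le1/\varepsilon$, it follows that $v^\sharp\lesssim\mu s^\sharp\lesssim v^\sharp/\varepsilon$ everywhere. Next, $g^{1-p'}=|x|^{-1+1/K}$ has average at most $2K\rho^{-1+1/K}$ on $I$. Hence
$$\frac{\|w1_I\|_{1,\infty}}{|I|}\lesssim\frac{g(\rho)\inf_Iv^\sharp}\varepsilon,\qquad\langle\sigma\rangle_I^{p-1}\lesssim\frac{K^{p-1}}{g(\rho)\inf_Iv^\sharp}.$$
Thus $[w]_{A_p^*}\lesssim K^{p-1}/\varepsilon$.

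*The lower bound.* Take $f=\sigma1_{(0,1)}$, which is allowed because $N_H(w)=N_H(w,\sigma)$. Then $\|f\|_{L^p(w)}^p=\int f=K$.

Suppose that $4^k\le X$ and $|x-c_k|<1$. Then $g(x)\approx4^{k(p-1)}$, and (24) gives $\mu(x)s^\sharp(x)\approx4^k/\varepsilon$. Also $Hf(x)\gtrsim K4^{-k}$. So $w^{1/p}Hf\gtrsim\varepsilon^{-1/p}K$ on a set of measure comparable to $K$. Therefore
$$N_H(w)\gtrsim\varepsilon^{-1/p}K=\big(K^{p-1}/\varepsilon\big)^{1/p}K^{1/p}\gtrsim[w]_{A_p^*}^{1/p}K^{1/p}.$$
This completes the proof of Theorem 1. ∎

## References

[BS] C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.

[BYY] F. Bu, D. Yang and W. Yuan, *Sharp weak-type inequalities for scalar and matrix weights*, arXiv:2611.22671.

[C] D. Cruz-Uribe, *Recent results on matrix weighted norm inequalities*, arXiv:2508.13352.

[CMP] D. Cruz-Uribe, J. M. Martell and C. Pérez, *Weighted weak-type inequalities and a conjecture of Sawyer*, Int. Math. Res. Not. (2005).

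[CS] D. Cruz-Uribe and B. Sweeting, *Weighted weak-type inequalities for maximal operators and singular integrals*, arXiv:2311.00828.

[DLR] C. Domingo-Salazar, M. Lacey and G. Rey, *Borderline weak-type estimates for singular integrals and square functions*, Bull. Lond. Math. Soc. 48 (2016).

[G] M. Goldberg, *Matrix $A_p$ weights via maximal functions*, Pacific J. Math. 211 (2003).

[HL] T. Hytönen and M. Lacey, *The $A_p$–$A_\infty$ inequality for general Calderón–Zygmund operators*, Indiana Univ. Math. J. 61 (2012).

[HPR] T. Hytönen, C. Pérez and E. Rela, *Sharp reverse Hölder property for $A_\infty$ weights on spaces of homogeneous type*, J. Funct. Anal. 263 (2012).

[J] S. Janson, *Mean oscillation and commutators of singular integral operators*, Ark. Mat. 16 (1978).

[La] M. Lacey, *An elementary proof of the $A_2$ bound*, Israel J. Math. 217 (2017).

[LSU] M. Lacey, E. Sawyer and I. Uriarte-Tuero, *Two weight inequalities for discrete positive operators*, arXiv:0911.3437.

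[Le] A. Lerner, *On pointwise estimates involving sparse operators*, New York J. Math. 22 (2016).

[LLOR] A. Lerner, K. Li, S. Ombrosi and I. Rivera-Ríos, *On some improved weighted weak type inequalities*, arXiv:2402.00506.

[MW] B. Muckenhoupt and R. Wheeden, *Some weighted weak-type inequalities for the Hardy–Littlewood maximal function and the Hilbert transform*, Indiana Univ. Math. J. 26 (1977).

[Sa] E. Sawyer, *A characterization of two weight norm inequalities for fractional and Poisson integrals*, Trans. Amer. Math. Soc. 308 (1988).

[SW] E. M. Stein and G. Weiss, *On the theory of harmonic functions of several variables. I*, Acta Math. 103 (1960).

[Sw] B. Sweeting, *On those weights satisfying a weak-type inequality for the maximal operator and fractional maximal operator*, arXiv:2410.04031.
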